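\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\extp}{{\textstyle \bigwedge}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cG}{\mathrm{G}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\cT}{\mathrm{T}}
\newcommand{\cU}{\mathrm{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fol}{Fol}
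\DeclareMathOperator{\IF}{IF}
\DeclareMathOperator{\SL}{SL}
\setlist[enumerate]{label=\roman*)}

\begin{document}

\title[Degree zero foliations via a Borel fixed point]{Degree zero foliations on homogeneous varieties via a Borel fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorems of Benedetti, Faenzi and Muniz on codimension one foliations on cominuscule varieties. On a rational homogeneous variety of Picard rank one, the scheme of integrable $1$-forms with values in $\OO(2)$ has a single Borel fixed point, and its tangent space at that point is computed by the Poincar\'e lemma. It follows, with no case analysis, that this scheme is the Grassmannian of pencils of hyperplane sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n\geq 1$, embedded in $\PP(V)$, the space of one dimensional quotients of $V=H^0(\OO_X(1))$. The Frobenius equation $\omega\wedge d\omega=0$ defines the closed subscheme of integrable forms
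\[
\IF(X,l)\subset \PP(H^0(\Omega^1_X(l))^\vee).
\]
The forms whose zeros have codimension at least two make up an open subscheme $\Fol(X,l)\subset \IF(X,l)$, the space of codimension one foliations of \emph{degree} $d=l-2$.

On a projective space, the foliations of degree zero are the pencils of hyperplanes, so that $\Fol(\PP(V),2)$ is the Grassmannian $G(2,V)$ of two dimensional subspaces of $V$. In degrees one and two the irreducible components were found by Jouanolou \cite{Jou} and by Cerveau and Lins Neto \cite{CLN}. The degree zero case on complete intersections and on $G(2,5)$ was studied by Araujo, Corr\^ea and Massarenti \cite{ACM}.

Benedetti, Faenzi and Muniz \cite{BFM} took up the problem for cominuscule varieties, and proved two main theorems. We reprove both. The first concerns the restriction $i_p^*$ of twisted $p$-forms from $\PP(V)$ to $X$; see Remark \ref{rem:twists} about the twists.

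\begin{MainTheorem}\label{mainA}
Let $X\subset\PP(V)$ be a cominuscule variety and let $d,p\geq 0$.
\begin{enumerate}
\item\label{A-i} The map $i_p^*\colon H^0(\Omega^p_{\PP(V)}(d+p+1))\to H^0(\Omega^p_X(d+p+1))$ is surjective.
\item\label{A-ii} The Frobenius equation yields an equivariant inclusion
\[
H^0(\Omega^3_X(2d+4))^\vee\subset S^2H^0(\Omega^1_X(d+2))^\vee,
\]
and this space of quadrics defines $\IF(X,d+2)$.
\item\label{A-iii} If $\OO_X(1)$ generates $\Pic(X)$, then $i_1^*$ embeds $\Fol(\PP(V),2)$ in $\Fol(X,2)$.
\end{enumerate}
\end{MainTheorem}

Their second theorem says that the last embedding is an isomorphism for quadrics of dimension at least three, for Grassmannians of lines, for $OG(4,8)$, $OG(5,10)$ and $E_6/\cP_1$, and for the Legendrian varieties $LG(3,6)$, $G(3,6)$, $OG(6,12)$ and $E_7/\cP_7$. Our argument needs neither this list nor the cominuscule hypothesis.

\begin{MainTheorem}\label{mainB}
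Let $X\subset \PP(V)$ be a rational homogeneous variety of Picard rank one in its minimal embedding. Then $\Fol(X,2)=\IF(X,2)$, and $i_1^*$ induces an isomorphism of schemes
\[
G(2,V)=\Fol(\PP(V),2)\stackrel{\sim}{\longrightarrow}\Fol(X,2).
\]
\end{MainTheorem}

The proof in \cite{BFM} decomposes $\extp^2V$ and $\extp^4V$ for each variety of the list, partly by computer. For the Legendrian varieties it also uses the normal form of pencils of skew-symmetric matrices, and it determines only the reduced scheme $\Fol(X,2)_{\mathrm{red}}$. Later, Kuster \cite{Kus} showed that degree zero foliations on adjoint varieties of Picard rank one are pencils, by deforming rational curves along the leaves. The closest result to ours is that of Benedetti, Kuster and Muniz \cite[Theorem A]{BKM}, who obtain Theorem \ref{mainB} set-theoretically for all cominuscule Grassmannians. They combine a type by type computation of twisted forms with structure theorems for foliations, such as those on algebraicity of leaves and on first integrals in \cite{AD,LPT}. As far as we know, the scheme-theoretic statement is new already for the Legendrian varieties.

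We use none of these tools. Let $x\in V$ be a highest weight vector, let $y$ be the weight vector just below it, and put $\omega_0=x\,dy-y\,dx$. There are two steps. First, $[\omega_0]$ is the only Borel fixed point of $\IF(X,2)$, because the simple root vectors generate the Lie algebra of a maximal unipotent subgroup. So it is enough to prove Theorem \ref{mainB} near $[\omega_0]$. Second, $y/x$ is a coordinate on the big cell of $X$, so the Poincar\'e lemma gives the tangent space at $[\omega_0]$. It agrees with that of $G(2,V)$.

The principle of reducing a global statement to the Borel fixed points is borrowed from the theory of Hilbert schemes, see \cite{RS,Sta}. Tangent spaces at pencils were computed for foliations on $\PP^n$ by Cukierman, Pereira and Vainsencher \cite{CPV}, and integrating a first order deformation along the fibers of a first integral is a classical device. Items \ref{A-i} and \ref{A-ii} of Theorem \ref{mainA} already have short proofs in \cite{BFM}; here they are read off from the same coordinates on the big cell.

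Section \ref{sec:forms} sets up twisted forms and the restriction map. Section \ref{sec:hom} introduces the coordinates and proves items \ref{A-i} and \ref{A-ii} of Theorem \ref{mainA}. Section \ref{sec:grass} proves Theorem \ref{mainB}, which contains item \ref{A-iii}. Section \ref{sec:further} has some comments and questions. Numbered references to \cite{BFM} are to its arXiv version.

\section{Forms and Foliations}\label{sec:forms}

\subsection{Integrable 1-forms}
Let $C\subset V^\vee\setminus\{0\}$ be the punctured cone over $X$ and let $R$ be its radial vector field. The degree of a function or form on $C$ is its weight under homotheties. Local sections of $\Omega^p_X(l)$ are identified with $p$-forms $\omega$ of degree $l$ on the corresponding open subset of $C$ such that $\iota_R\omega=0$. For these, Cartan's formula reads
\begin{equation}\label{eq:euler}
\iota_R\,d\omega=l\,\omega .
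\end{equation}
The polarization of the Frobenius equation is
\[
\Psi_X\colon S^2H^0(\Omega^1_X(l))\longrightarrow H^0(\Omega^3_X(2l)),\qquad
\omega\cdot\eta\longmapsto \tfrac12(\omega\wedge d\eta+\eta\wedge d\omega).
\]
Multiplying both $\omega$ and $\eta$ by a function multiplies this expression by its square, so it may be computed either on $C$ or in a trivialization of $\OO_X(l)$. By definition, $\IF(X,l)$ is cut out by the image of $\Psi_X^\vee$. Its Zariski tangent space at $[\omega]$ consists of the forms $\eta$, modulo $\omega$, with $\Psi_X(\omega\cdot\eta)=0$. Applying $d$ on $C$ to this equation, we see that every tangent vector $\eta$ satisfies
\begin{equation}\label{eq:tangent}
d\omega\wedge d\eta=0 .
\end{equation}

\subsection{Pencils under restriction}
For $f,g\in V$ write
\[
\omega_{f,g}=f\,dg-g\,df=\iota_R(df\wedge dg),\qquad\text{so that}\quad d\omega_{f,g}=2\,df\wedge dg .
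\]
On $\PP(V)$, a section of $\Omega^1(2)$ has the form $\omega=\iota_R\sigma$ for a unique constant $2$-form $\sigma\in\extp^2V$, and $\omega\wedge d\omega=\iota_R(\sigma\wedge\sigma)$. The Frobenius equations are thus the Pl\"ucker equations, which gives the classical identification $\Fol(\PP(V),2)=G(2,V)$.

If $f,g$ are linearly independent, then $g/f$ is not constant on $X$, so $\omega_{f,g}=f^2d(g/f)$ does not vanish identically on $X$. Hence $i_1^*$ induces a morphism
\[
\pi\colon G(2,V)\longrightarrow \IF(X,2),\qquad \langle f,g\rangle\longmapsto[\omega_{f,g}].
\]
It is finite, being a linear projection whose center is disjoint from $G(2,V)$.

\section{Twisted forms on homogeneous spaces}\label{sec:hom}

Let $\cG$ be a simply connected semisimple group and let $\cB=\cT\cU$ be a Borel subgroup, with maximal torus $\cT$ and unipotent radical $\cU$. Choose root vectors $e_\beta$ with $[e_\beta,e_{-\beta}]=\beta^\vee$. Let $V$ be the irreducible module of highest weight $\lambda\neq0$, with highest weight vector $x$, and let $X\subset\PP(V)$ be the closed orbit. Denote by $o\in X$ the point where all weight vectors of weight other than $\lambda$ vanish. Let $\beta_1,\dots,\beta_n$ be the roots with $\langle\lambda,\beta_i^\vee\rangle>0$ and let $\fn$ be the span of the $e_{\beta_i}$. We use the following textbook facts, see \cite{Bor,FH}.
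\begin{itemize}
\item We have $V=H^0(\OO_X(1))$, and every rational homogeneous variety with a very ample line bundle arises in this way. The line bundle $\OO_X(1)$ generates $\Pic(X)$ exactly when $\lambda$ is fundamental.
\item The open set $X_x=\{x\neq0\}$ is the big cell $\cU\cdot o$, and $\xi\mapsto\exp(\xi)\cdot o$ is an isomorphism $\fn\to X_x$. The point $o$ is fixed by $\cT$ and by the root subgroups of the roots other than $\beta_1,\dots,\beta_n$.
\item (Borel's fixed point theorem.) An algebraic action of $\cB$ on a nonempty projective algebraic set has a fixed point.
\end{itemize}

\subsection{Coordinates on the big cell}
We give the point $\exp(-\sum_j z_je_{\beta_j})\cdot o$ of $X_x$ the coordinates $(z_1,\dots,z_n)$. The \emph{level} of a root is the sum of its coefficients on those simple roots that occur among the $\beta_i$. Thus the $\beta_i$ are the roots of positive level, and the root vectors of nonnegative level annihilate $x$.

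\begin{Lemma}\label{lem:coord}
If $\beta_i$ has level one, then $z_i=x_i/x$, where $x_i=e_{-\beta_i}x/\langle\lambda,\beta_i^\vee\rangle\in V$.
\end{Lemma}

\begin{proof}
We have $e_{\beta_j}e_{-\beta_i}x=[e_{\beta_j},e_{-\beta_i}]x$. For $j\neq i$ the bracket is zero or a root vector of nonnegative level. Hence $e_{\beta_j}x_i=\delta_{ij}x$. So $u=\exp(\sum_j z_je_{\beta_j})$ fixes $x$ and sends $x_i$ to $x_i+z_ix$. As $x_i$ vanishes at $o$, the value of $x_i/x$ at $u^{-1}\cdot o$ is $z_i$.
\end{proof}

\subsection{Restriction to cominuscule varieties}
The variety $X$ is \emph{cominuscule} if $\cG$ can be chosen so that all the $\beta_i$ have level one. These are the products of the varieties in \cite[Table 1]{BFM}. The next statement gives items \ref{A-i} and \ref{A-ii} of Theorem \ref{mainA}, the inclusion in \ref{A-ii} being $\Psi_X^\vee$.

\begin{Theorem}\label{thm:comin}
Let $X$ be cominuscule. Then $i_p^*$ maps onto $H^0(\Omega^p_X(l))$ for $l\geq p+1$, and $\Psi_X$ maps onto $H^0(\Omega^3_X(2l))$ for $l\geq2$.
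\end{Theorem}

\begin{proof}
Both maps are $\cG$-equivariant, so it suffices to show that their images contain all highest weight vectors. There is no root of level two, so $\fn$ is abelian and $\exp(\fn)\subset\cU$ acts on $X_x$ by translations. If $\omega\in H^0(\Omega^p_X(l))$ is a highest weight vector, then $\omega/x^l$ is invariant under translations. Hence $\omega$ is a linear combination of the forms $x^l\,dz_{i_1}\wedge\dots\wedge dz_{i_p}$. By Lemma \ref{lem:coord},
\begin{align*}
x^l\,dz_{i_1}\wedge\dots\wedge dz_{i_p}&=x^{l-p-1}\,\iota_R(dx\wedge dx_{i_1}\wedge\dots\wedge dx_{i_p}),\\
x^{2l}\,dz_i\wedge dz_j\wedge dz_k&=\Psi_X\bigl(x^{l-2}\omega_{x,x_i}\cdot x^{l-2}\omega_{x_j,x_k}\bigr),
\end{align*}
where the second line uses $\omega_{x,x_i}=x^2dz_i$ and $\omega_{x_j,x_k}=x^2(z_j\,dz_k-z_k\,dz_j)$. The first form is in the image of $i_p^*$ and the second is in the image of $\Psi_X$.
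\end{proof}

\begin{Remark}\label{rem:twists}
The introduction of \cite{BFM} prints the twist $d+2$ throughout Theorem \ref{mainA}. We have used the twists of the statements proved there, \cite[Theorem 3.4 and Lemma 3.5]{BFM}. The bound $l\geq p+1$ cannot be dropped: a quadric threefold $Q$ has $\Omega^3_Q(3)=\OO_Q$, whereas $H^0(\Omega^3_{\PP^4}(3))=0$.
\end{Remark}

\section{Foliations on generalized Grassmannians}\label{sec:grass}

In this section we prove Theorem \ref{mainB}. So $X$ need not be cominuscule, and $\lambda$ is the fundamental weight attached to a simple root $\alpha$. This is the only simple root among the $\beta_i$, say $\alpha=\beta_1$. By Lemma \ref{lem:coord} we may put
\[
y=e_{-\alpha}x=xz_1,\qquad \Lambda_0=\langle x,y\rangle,\qquad \omega_0=\omega_{x,y}.
\]

\subsection{The Borel fixed point}

\begin{Lemma}\label{lem:borel}
Every nonempty closed $\cG$-stable subset of $\IF(X,2)$ contains $[\omega_0]$.
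\end{Lemma}

\begin{proof}
The only weight of $V$ above $\lambda-\alpha$ is $\lambda$, so $\cB$ preserves $\Lambda_0$ and fixes $[\omega_0]$. By Borel's theorem, it is enough to show that $\cB$ has at most one fixed point in $\IF(X,2)$.

Let $[\omega]$ be a fixed point. Then $\omega/x^2$ is a nonzero integrable $1$-form on $X_x=\cU\cdot o$, which is invariant under $\cU$ and an eigenvector of $\cT$. Its pullback by $u\mapsto u\cdot o$ is a nonzero left invariant integrable form on $\cU$. Its kernel at the identity is therefore a $\cT$-stable subalgebra $\fh$ of codimension one in the Lie algebra $\fu$ of $\cU$. Being $\cT$-stable, $\fh$ is the sum of all the positive root spaces but one. The missing root is simple, since the simple root spaces generate $\fu$. It must be $\alpha$, since the other simple root subgroups fix $o$. This determines $\fh$, and hence $\omega$ up to a scalar.
\end{proof}

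\subsection{The tangent space at the fixed point}
The space $\Lambda_0$ is the standard representation of the group $\SL(2)$ attached to $\alpha$. So some element of $\cG$ sends $(x,y)$ to $(y,-x)$, and exchanges the open subsets $C_x=\{x\neq0\}$ and $C_y=\{y\neq0\}$ of the cone. Since $C_x\cong\CC^*\times X_x$ and $y=xz_1$, we get two systems of coordinates
\[
\OO(C_x)=\CC[x^{\pm1},y,z_2,\dots,z_n],\qquad
\OO(C_y)=\CC[x,y^{\pm1},z'_2,\dots,z'_n],
\]
with $z_i$ and $z_i'$ of degree zero. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item\label{F-a} The form $dx\wedge dy$ has no zeros on $C'=C_x\cup C_y$. Hence neither has $\omega_0$.
\item\label{F-b} If $f\in\OO(C_x\cap C_y)$ and $df\wedge dx\wedge dy=0$, then $f$ is a Laurent polynomial in $x,y$. If moreover $f\in V$, then $f\in\Lambda_0$, because $f$ has degree one and is regular on both charts.
\item\label{F-c} The locus $\{x=y=0\}$ has codimension at least two in $X$. Indeed $\OO_X(1)$ generates $\Pic(X)$, so the divisors of $x$ and $y$ are prime, and they are distinct.
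\end{enumerate}

\begin{Lemma}\label{lem:tangent}
If $\eta\in H^0(\Omega^1_X(2))$ satisfies $dx\wedge dy\wedge d\eta=0$, then $2\eta=\omega_{a,x}+\omega_{b,y}$ for some $a,b\in V$.
\end{Lemma}

\begin{proof}
On $C_x$ write $\eta\equiv\sum_{i\geq2}c_i\,dz_i$ modulo $dx$ and $dy$. The hypothesis says that $\partial c_i/\partial z_j=\partial c_j/\partial z_i$. As in the Poincar\'e lemma, the function
\[
h_x=\int_0^1\sum_{i\geq 2}z_i\,c_i(x,y,tz_2,\dots,tz_n)\,dt\ \in\ \OO(C_x)
\]
satisfies $\partial h_x/\partial z_i=c_i$. So $h_x$ has degree two and $(\eta-dh_x)\wedge dx\wedge dy=0$. In the same way we find $h_y\in\OO(C_y)$.

By \ref{F-b}, $h_x-h_y$ is a linear combination of monomials $x^ky^{2-k}$. No such monomial has two negative exponents, so $h_x-h_y=q_x-q_y$ with $q_x\in\CC[x^{\pm1},y]$ and $q_y\in\CC[x,y^{\pm1}]$ of degree two. Then $h_x-q_x$ and $h_y-q_y$ glue to a function $h$ on $C'$ such that $(\eta-dh)\wedge dx\wedge dy=0$. By \ref{F-a},
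\[
\eta=dh+a\,dx+b\,dy
\]
for unique regular functions $a,b$ on $C'$. They have degree one, so by \ref{F-c} they extend to elements of $H^0(\OO_X(1))=V$. Finally, \eqref{eq:euler} gives
\[
2\eta=\iota_R\,d\eta=\iota_R(da\wedge dx+db\wedge dy)=\omega_{a,x}+\omega_{b,y}.\qedhere
\]
\end{proof}

\subsection{The space of foliations}

\begin{proof}[Proof of Theorem \ref{mainB}]
Put $Y=\IF(X,2)$ and consider the finite $\cG$-equivariant morphism $\pi\colon G(2,V)\to Y$.

The only point over $[\omega_0]$ is $\Lambda_0$. Indeed, if $[\omega_{f,g}]=[\omega_0]$, then $df\wedge dg$ is a nonzero constant multiple of $dx\wedge dy$ on $C$, and \ref{F-b} gives $f,g\in\Lambda_0$.

The differential of $\pi$ at $\Lambda_0$ is
\[
(V/\Lambda_0)^{\oplus2}\longrightarrow T_{[\omega_0]}Y,\qquad (a,b)\longmapsto \omega_{a,y}+\omega_{x,b}\pmod{\omega_0}.
\]
It is surjective by \eqref{eq:tangent} and Lemma \ref{lem:tangent}. If $(a,b)$ is in its kernel, then $da\wedge dy+dx\wedge db$ is a multiple of $dx\wedge dy$. Wedging with $dx$ and with $dy$ and using \ref{F-b}, we get $a,b\in\Lambda_0$. So the differential is bijective.

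Let $(A,\fm)$ and $(A',\fm')$ be the local rings of $Y$ at $[\omega_0]$ and of $G(2,V)$ at $\Lambda_0$. By the above, $A'$ is the stalk of $\pi_*\OO_{G(2,V)}$ at $[\omega_0]$, it is finite over $A$, and $\fm/\fm^2\to\fm'/\fm'^2$ is bijective. Nakayama's lemma shows first that $\fm A'=\fm'$, and then that $A\to A'$ is surjective. As $A'$ is regular,
\[
\dim A\geq\dim A'=\dim_\CC\fm/\fm^2\geq\dim A.
\]
Thus $A$ is regular, hence a domain, of the same dimension as its quotient $A'$. So $A=A'$.

The kernel and cokernel of $\OO_Y\to\pi_*\OO_{G(2,V)}$ have closed $\cG$-stable supports, which do not contain $[\omega_0]$. By Lemma \ref{lem:borel} both vanish, and the finite morphism $\pi$ is an isomorphism. Likewise $Y\setminus\Fol(X,2)$ is closed and $\cG$-stable, and does not contain $[\omega_0]$ by \ref{F-a} and \ref{F-c}. So it is empty.
\end{proof}

\section{Further directions}\label{sec:further}

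Theorem \ref{mainB} gives a positive answer to Questions 7.1, 7.2 and 7.3 of \cite{BFM}, read as questions about schemes. It describes the homogeneous ideal generated by the Frobenius quadrics only up to saturation.

This distinction matters for orthogonal Grassmannians of lines, where \cite[Proposition 6.3]{BFM} asserts a strict inclusion $\Fol(\PP(V),2)\subsetneq\Fol(X,2)$. The proof given there shows that the Frobenius quadrics of $X$ span a proper subspace of the Pl\"ucker quadrics. So the two homogeneous ideals differ, but by Theorem \ref{mainB} they define the same scheme. The equality of the underlying sets is already in \cite{Kus}. On the other hand, \cite{BFM} shows that the ideals themselves agree for $G(2,n)$, $OG(4,8)$, $OG(5,10)$ and $E_6/\cP_1$, a finer fact that our method does not address.

\begin{Question}
For which rational homogeneous varieties of Picard rank one do the Frobenius quadrics generate the saturated ideal of $\Fol(X,2)$?
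\end{Question}

The proof of Lemma \ref{lem:borel} works for every twist $l\geq2$, with $x^{l-2}\omega_0$ in place of $\omega_0$. Since $\cG$ is connected, it follows that all irreducible components of $\IF(X,l)$ pass through the point $[x^{l-2}\omega_0]$.

\begin{Question}
Can the components of $\Fol(X,3)$ be recovered from the local structure of $\IF(X,3)$ at $[x\,\omega_0]$?
\end{Question}

\end{document}
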